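\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\one}{\mathbf 1}
\newcommand{\whp}{\textsf{whp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial extinction of subcritical epidemics on random graphs}
\author{Claude}
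\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact process on a random graph with degree distribution $\mu$ is conjectured to die out in polynomial time at every infection rate below the survival threshold of the limiting Galton-Watson tree. Apart from regular graphs, the best bound known on this whole range is $e^{o(n)}$. We prove the polynomial bound whenever the tree remains subcritical after an arbitrarily small enlargement of its offspring distribution. For the Erd\H{o}s-R\'enyi graph $\mathcal G_{n,d/n}$, this settles the conjecture for all but at most countably many $d>1$. For every $\mu$ with an exponential tail and every subcritical rate, we also show that the survival time is at most $\exp(n^{1/2+o(1)})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the contact process of Harris \cite{harris}, a set of infected vertices of a graph evolves by two independent mechanisms:
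\begin{itemize}
\item every infected vertex recovers at rate $1$;
\item every infected vertex transmits the infection along each incident edge at rate $\lambda$.
\end{itemize}
On the Galton-Watson tree with offspring distribution $\xi$, let $\lambda_1(\xi)$ be the infimum of the rates at which the process started from the root survives with positive probability. On a finite graph extinction is certain, and the question is how long it takes.

Let $\mathcal G(n,\mu)$ be the uniform simple graph on $n$ vertices with i.i.d.\ degrees $D\sim\mu$, conditioned to have even sum. Its local limit has offspring distribution $\mu'(k)=(k+1)\mu(k+1)/\E D$ away from the root. We assume that
\begin{equation}\label{eq:mu}
\E D(D-2)>0\qquad\text{and}\qquad \E e^{cD}<\infty\ \text{ for some }c>0.
\end{equation}
Let $\tau_n$ be the survival time from the all-infected state. Bhamidi, Nam, Nguyen and Sly \cite{bnns} proved that $\tau_n\le n^{1+o(1)}$ \whp\ for small $\lambda$, and that $\tau_n$ is exponential for large $\lambda$. They predicted a single transition at $\lambda_1(\mu')$. The precise form of the prediction is due to Nam, Nguyen and Sly.

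\begin{conj}[\cite{bnns,nns}]\label{conj}
If $\lambda<\lambda_1(\mu')$, then $\tau_n\le n^C$ \whp\ for some constant $C$. If $\lambda>\lambda_1(\mu')$, then $\tau_n\ge e^{cn}$ \whp\ for some $c>0$.
\end{conj}

The second statement was proved in \cite{nns}. This paper concerns the first, for which Jahnel, L\"uchtrath and M\"onch \cite{jlm} obtained $\tau_n\le e^{o(n)}$. We begin with Erd\H{o}s-R\'enyi graphs.

\begin{theorem}\label{thm:ER}
Let $d>1$ and $\lambda<\lim_{d'\downarrow d}\lambda_1(\Pois(d'))$. Then there is $C=C(d,\lambda)$ such that $\tau_n\le n^C$ \whp\ on $\mathcal G_{n,d/n}$. In particular, Conjecture \ref{conj} holds for $\mathcal G_{n,d/n}$ for all but at most countably many $d>1$.
\end{theorem}

The polynomial scale is the correct one, since $\tau_n\ge n^{c}$ \whp\ on $\mathcal G_{n,d/n}$ for every $\lambda>0$ \cite{ns}.

For general degrees, fix a law $\nu$ on $\{0,1,\dots\}$ with an exponential tail, and fix $\iota\in\{0,1\}$. For $\theta\in[0,1]$, let
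\[
\xi_\theta\ \text{ be the law of }\ \iota N+\Bin(N,\theta),\qquad N\sim\nu .
\]
For $\iota=0$ this is bond percolation. For $\iota=1$, each child is duplicated with probability $\theta$. Every $\mu'$ belongs to such a family, as one can take $\iota=1$, $\nu=\mu'$ and $\theta=0$.

\begin{theorem}\label{thm:main}
Suppose that $\mu$ satisfies \eqref{eq:mu} and $\mu'=\xi_{\theta_0}$. If $\lambda<\lambda_1(\xi_\theta)$ for some $\theta>\theta_0$, then there is a constant $C$ such that $\tau_n\le n^C$ \whp\ on $\mathcal G(n,\mu)$.
\end{theorem}

\begin{corollary}\label{cor:thin}
Let $\mu$ satisfy \eqref{eq:mu}, and let $\mu_p$ be the law of $\Bin(D,p)$. Conjecture \ref{conj} holds for all but at most countably many of the laws $\mu_p$ that satisfy \eqref{eq:mu}.
\end{corollary}

The last result has no exceptional cases.

\begin{theorem}\label{thm:all}
If $\mu$ satisfies \eqref{eq:mu} and $\lambda<\lambda_1(\mu')$, then $\tau_n\le\exp(n^{1/2+o(1)})$ \whp\ on $\mathcal G(n,\mu)$.
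\end{theorem}

\begin{remark}
We do not prove Conjecture \ref{conj} for every $\mu$. Theorem \ref{thm:main} reduces it to a statement about trees alone, the right-continuity of the monotone function $\theta\mapsto\lambda_1(\xi_\theta)$ at $\theta_0$. We expect this function to have no jumps, but have not been able to exclude them. For rates inside a jump, our only bound is Theorem \ref{thm:all}.
\end{remark}

\subsection{Related works}
The exponential moment in \eqref{eq:mu} is necessary for a subcritical phase, both on the tree \cite{hd} and on the graph \cite{bnns}. For random regular graphs, Conjecture \ref{conj} was proved by Mourrat and Valesin \cite{mv} and by Lalley and Su \cite{ls}, with logarithmic survival time.

For other degree distributions, polynomial bounds were known on parts of the subcritical phase. Besides \cite{bnns}, they were obtained in \cite{nns} for $\lambda\le(1-\varepsilon)/d$ when the degrees concentrate around a sufficiently large mean $d$. Nguyen and Sly \cite{ns} estimated the exponent as $\lambda\to0$. The bound of \cite{jlm} follows from local convergence, and an example there shows that local convergence alone cannot give a polynomial bound. The phase transition on the tree itself is studied by Huang \cite{huang}.

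\subsection{Main techniques}
A rare dense region can hold the infection for polynomial time and send it around many cycles. The process therefore cannot simply be coupled with the process on a tree. We use three ideas instead.

\vspace{2mm}\noindent$\blacktriangleright$ \textit{Counting the vertices that reach a given vertex.} The number of vertices infected from the root may be heavy-tailed. The number from which the root is infected is much better behaved. We control its moments by a differential inequality in $\theta$, in the spirit of the tree-graph bounds of Aizenman and Newman \cite{an} and the inequalities of Hutchcroft \cite{hut}.

\vspace{2mm}\noindent$\blacktriangleright$ \textit{Removing distant excursions.} On a tree, rare excursions far from a subtree can be forbidden in exchange for a small increase of $\lambda$, however long they last. The proof compares their effect with the total variation of a martingale. Thus a transmission probability is governed by a small neighborhood of a few paths.

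\vspace{2mm}\noindent$\blacktriangleright$ \textit{Pruning the universal cover.} As in \cite{mv}, we lift the process to the universal cover. We delete a vertex of the cover when the small set governing its infection wraps around a cycle or becomes too large. A first moment estimate shows that very few starting points reach a deleted vertex. As in \cite{jlm}, a state with few infections is then easy to kill.

\subsection{Organization}
Section \ref{sec:pre} collects preliminaries. Section \ref{sec:gw} proves the estimates on Galton-Watson trees, and Section \ref{sec:exc} removes distant excursions. Section \ref{sec:short} derives the polynomial bounds from a structural lemma, which is proved in Section \ref{sec:str}. Theorem \ref{thm:all} is proved in Section \ref{sec:all}.

\subsection{Notations}
In a tree $T$ with root $o$, the depth of $v$ is $|v|$, and $T_v$ is the subtree of $v$ and its descendants. We write $[v,y]$ for the path from $v$ down to $y$, and $|\gamma|$ for the number of edges of a path $\gamma$. A \emph{boundary vertex} of a subtree is a child of one of its vertices that lies outside it. Functions of trees are isomorphism invariant, and \emph{increasing} refers to adding branches. The positive constants $c,C$ may change from line to line, and do not depend on $n$ or on the large integer $h$ introduced below.

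\section{Preliminaries}\label{sec:pre}

\subsection{Graphical representation}
We build the process with rate $\kappa$ on a graph $H$ from Poisson recovery marks and infection arrows \cite{liggett}. Its law is $\bP^H_\kappa$, while $\P$ and $\E$ refer to the random graph. We write $x\to A$ if an infection path leads from $(x,0)$ to $A\times[0,\infty)$. We use monotonicity in $H$ and $\kappa$, invariance under time reversal, and the Mecke formula and Harris inequality for Poisson processes \cite{lp}.

All rates will be at least $\lambda$. The infection crosses a given edge in one time unit with probability at least $c_0=e^{-2}(1-e^{-\lambda})$. By the strong Markov property,
\begin{equation}\label{eq:fe}
\bP(x\to A)\ge c_0^{\operatorname{dist}(x,y)}\,\bP(y\to A).
\end{equation}
If a tree has a vertex at depth $j$, we may try to infect it once in each time interval of length $2j$. So, from any initial state,
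\begin{equation}\label{eq:window}
\bP(\text{alive at time $t$ without having reached depth }j)\le\exp\big(-c_0^{2j}\lfloor t/2j\rfloor\big).
\end{equation}

\begin{lemma}\label{lem:kill}
Let $G$ have $n$ vertices and degrees at most $\log^2n$. Let $u(y)$ be the probability that the process started from $y$ is alive at time $t\ge1$. If $\sum_yu(y)\le U$, then $\tau_n\le tn\,e^{CU\log\log n}$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We have $1-u(y)\ge c/\log^2n$, since $y$ may recover before it transmits. At most $2U$ vertices have $u(y)>1/2$, and the others satisfy $1-u(y)\ge e^{-2u(y)}$. By the Harris inequality, all infections die by time $t$ with probability at least $\prod_y(1-u(y))\ge e^{-CU\log\log n}$. Repeat on consecutive time intervals.
\end{proof}

\subsection{Random graphs}
We compute in the configuration model $G$, where half-edges are matched uniformly. Events of vanishing probability for $G$ also have vanishing probability for $\mathcal G(n,\mu)$ \cite{janson}, and for $\mathcal G_{n,d/n}$ when $\mu=\Pois(d)$ \cite{kim}. By Molloy and Reed \cite{mr}, \whp\ the largest component contains a cycle and all other components have $O(\log n)$ vertices. The degrees satisfy \whp
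\[
\mathcal D=\Big\{\sum_iD_i\ge n\E D-n^{1/2}\log n,\quad\sum_iD_i^3\le Cn,\quad\max_iD_i\le\log^2n\Big\}.
\]

Fix a vertex $o$. The \emph{universal cover} is the tree of non-backtracking walks from $o$, and $\pi$ maps a walk to its endpoint. An ordering of the half-edges gives each vertex of the cover an address. Under $\pi$, an infected vertex recovers at rate at most $1$ and infects each neighbor at rate at least $\lambda$. Hence the process on the cover survives stochastically longer than the process on $G$. Let $\mathcal C_R$ be the event that $\pi$ is not injective on the vertices of depth at most $R$.

An \emph{exploration} starts from $o$. At each step it chooses a free half-edge of a discovered vertex, using the past and independent randomness, and reveals the vertex matched to it and its degree. The step is a \emph{collision} if that vertex was already discovered. Let $\cT^\mu$ be the Galton-Watson tree with offspring law $\mu$ at the root and $\mu'$ elsewhere.

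\begin{lemma}\label{lem:explore}
Consider a collision-free outcome of $j\le n^{1/2}/\log^3n$ steps, with at most $N$ free half-edges.
\begin{enumerate}
\item The probability that it occurs together with $\mathcal D$ is at most $C$ times its probability in $\cT^\mu$.
\item Given this outcome and $\mathcal D$, the next step is a collision with probability at most $CN/n$. For $1\le R\le\log^2n$, the event $\mathcal C_R$ has conditional probability at most $N^2C^R/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sum over the labels of the discovered vertices. A new vertex of degree $k+1$ contributes at most
\[
\frac{n(k+1)\mu(k+1)}{n\E D-n^{1/2}\log n-2j}\le(1+Cn^{-1/2}\log n)\,\mu'(k),
\]
and the parity conditioning costs a bounded factor. This gives (1).

The first claim in (2) is immediate. On $\mathcal C_R$, some path of at most $2R$ new edges starts at a free half-edge and either ends at another free half-edge or runs into itself. Given degrees in $\mathcal D$, the expected number of such paths is at most $N^2C^R/n$.
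\end{proof}

\section{Subcritical estimates on Galton-Watson trees}\label{sec:gw}

Until Section \ref{sec:all} we assume the hypotheses of Theorem \ref{thm:main}. By monotonicity we can fix
\[
\theta_0<\theta_1<\theta_2<\theta_3<\theta_4<1,\qquad \lambda<\lambda'<\lambda''<\lambda_1(\xi_{\theta_4}).
\]
Fix $a\in(0,1]$ with $(\iota+\theta_0)/(\iota+\theta_1)\le e^{-4a}$. All infection probabilities in this section have rate $\lambda''$.

\subsection{Sprinkling}
We view a vertex as having $N\sim\nu$ \emph{slots}, each containing $\iota+\Bin(1,\theta)$ children. For a large integer $h$, let $\cT_\theta$ be the Galton-Watson tree cut at depth $h$, with every slot number $N$ replaced by $N\wedge h^2$. Each of its vertices has at most $\Delta=2h^2$ children. Let $T^v$ be obtained from $T$ by resampling everything below $v$.

\begin{lemma}\label{lem:sprinkle}
The following hold for trees cut at a finite depth, with or without the bound on slots.
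\begin{enumerate}
\item Let $F(T,S)\ge0$ be increasing in $T$, where $S$ is a subtree containing the root, with $e(S)$ edges. For $\theta<\theta'$ and $\varrho=(\iota+\theta)/(\iota+\theta')$,
\[
\E_\theta\sum_SF(T,S)\le\E_{\theta'}\sum_S\varrho^{e(S)}F(T,S).
\]
\item If $X$ is bounded and increasing, then $\E_\theta\sum_{v\ne o}(X(T)-X(T^v))^+\le2\,\partial_\theta\E_\theta X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix the shape of $S$ and the slot used by each edge, and sum over embeddings. A slot used once has total weight $\iota+\theta$, and under the weighted law it holds a second child with probability $2\iota\theta/(\iota+\theta)$. A slot used twice has weight $2\iota\theta$. The rest of the tree is unbiased. The weighted laws increase stochastically with $\theta$. The ratio of the weights at $\theta$ and $\theta'$ is $\varrho$ in the first case, and $\theta/\theta'\le\varrho^2$ in the second, which needs $\iota=1$.

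(2) By Russo's formula, the derivative is the expected sum over slots of the mean gain $\delta$ from adding the optional child. If $\iota=0$, resampling below a child loses no more than deleting that child. If $\iota=1$, the same is true for each child in a full slot. For a lone child with subtree $T_1$ and replacement $T_1'$, the loss is at most the gain from adding $T_1$ next to $T_1'$. Thus each slot contributes at most $2\delta$.
\end{proof}

\subsection{Exponential decay}
On the infinite Galton-Watson tree, put
\[
Z_\ell^\downarrow=\E\sum_{|y|=\ell}\bP(o\to y),\qquad Z_\ell^\uparrow=\E\sum_{|y|=\ell}\bP(y\to o).
\]
We use the many-to-one formula. For an offspring law $\xi$ of mean $m$, the expected sum over depth $\ell$ is $m^\ell$ times an expectation for a spine $v_0,\dots,v_\ell$. Each of $v_0,\dots,v_{\ell-1}$ has an independent number of side children with law $\xi'(k)=(k+1)\xi(k+1)/m$. These children and $v_\ell$ start independent Galton-Watson trees.

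\begin{lemma}\label{lem:decay}
For the law $\xi_{\theta_3}$ we have $Z_\ell^\downarrow,Z_\ell^\uparrow\le Ce^{-c\ell}$. Moreover, $\E\sum_y\bP(o\to y)<\infty$ if the offspring law of the root is changed to $\mu$.
\end{lemma}

\begin{proof}
We first take $\xi=\xi_{\theta_4}$ and show that $Z_\ell^\downarrow\le1$, by the usual embedding of a branching process. Suppose that $Z^\downarrow_\ell>1$. Then the same quantity is some $z>1$ when the side trees are cut at a large finite distance $R$ from the spine. Concatenate $k$ independent spine segments, and add $R$ further steps. The expected number of vertices at depth $k\ell+R$ that are reached without previously visiting that depth is at least $c_0^Rz^k$, which exceeds $1$ for large $k$. Each such vertex starts an independent copy of this experiment in its own subtree. So with positive probability infinitely many vertices are infected. Since $m<\infty$, only finitely many are infected in finite time. This contradicts $\lambda''<\lambda_1(\xi)$.

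Next let $k_*$ be the larger of $1$ and the minimum of the support of $\xi$. Call a vertex \emph{low} if it has at most $k_*$ children. Since $\xi$ is non-degenerate and $m>1$, both low and non-low vertices have positive probability. A low vertex is stochastically dominated by a spine vertex with at least $k_*$ side children, an event of positive probability. Reading the spine backwards therefore gives
\[
\E\sum_{|w|=i,\ w\text{ low}}\bP(w\to o)\le CZ_i^\downarrow\le C.
\]
Non-low vertices have at least two children. Hence the probability that $y$ has no low descendant within distance $j$ is at most $e^{-c2^j}$. By \eqref{eq:fe},
\[
Z_\ell^\uparrow\le m^\ell e^{-c2^j}+C(j+1)c_0^{-j}.
\]
Taking $j=\lceil2\log_2(\ell+1)\rceil$ gives $Z_\ell^\uparrow\le C(\ell+1)^C$. Lemma \ref{lem:sprinkle}(1), with $S=[o,y]$, and monotone convergence now give exponential decay at $\theta_3$.

Finally, a root with law $\mu$ has $\mu'$ side children in the many-to-one formula, and $\mu'$ is dominated by $\xi_{\theta_3}$. Reading the spine backwards bounds the contribution of depth $\ell$ by $CZ_\ell^\uparrow$.
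\end{proof}

\subsection{Exponential tails}
Set
\[
r_1=\lceil60a^{-1}\log h\rceil,\qquad r_2=K'r_1,\qquad r=Kr_2.
\]
The integers $K$ and $K'$ are constants, chosen in Proposition \ref{prop:tails} and Lemma \ref{lem:Q} respectively.

\begin{definition}[Hot vertices]
A vertex $v$ of a tree $T$ is \emph{cold} if, with depths measured from $v$,
\[
\sum_{y\in T_v,\ |y|<j}\bP^{T_v}_{\lambda''}(y\to\text{depth }Kj)\le e^{-j}\qquad\text{for both }j=r_1\text{ and }j=r_2 .
\]
Otherwise it is \emph{hot}. The \emph{hot cluster} of $v$ is the set of $y\in T_v$ such that all of $[v,y]$ is hot.
\end{definition}

Being hot is an increasing property of the first $r$ generations of $T_v$. Let $H$ be the size of the hot cluster of the root, and let $B=\sum_y\bP(y\to o)$.

\begin{lemma}\label{lem:tg}
Suppose that $n(y,T)\in[0,1]$, and that $n(y,T)\le n^*(y,T_w)$ for every $w\neq o$ on $[o,y]$. Let $N=\sum_yn(y,T)$ and $N^*=\sum_yn^*(y,T)$, and suppose that $N^*$ is increasing. Then on $\cT_\theta$, for every increasing $X\ge0$,
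\[
\E_\theta[XN]\le(1+\Delta\E_\theta N^*)\,(\E_\theta X+2\partial_\theta\E_\theta X).
\]
\end{lemma}

\begin{proof}
Let $o=v_0,\dots,v_\ell=y$ be the path to $y\neq o$. By telescoping,
\begin{align*}
X(T)n(y,T)\le{}&X(T^{v_1})\,n^*(y,T_{v_1})+\big(X(T)-X(T^y)\big)^+\\
&+\sum_{j=1}^{\ell-1}\big(X(T^{v_{j+1}})-X(T^{v_j})\big)^+n^*(y,T_{v_{j+1}}).
\end{align*}
Given that a child $w$ of $v$ is present, $T_w$ is independent of the pair $(T^w,T^v)$, and this pair has the law of $(T,T^v)$. Summing over $y\in T_w$ gives a factor at most $\E_\theta N^*$, and $v$ has at most $\Delta$ children. The term $y=o$ contributes at most $\E_\theta X$. Now apply Lemma \ref{lem:sprinkle}(2).
\end{proof}

\begin{proposition}\label{prop:tails}
If $K$ is a large enough constant, then on $\cT_{\theta_1}$ we have
\[
\P(B\ge x)+\P(H\ge x)\le Ce^{-cx/\Delta}\qquad\text{for all }x\ge0.
\]
\end{proposition}

\begin{proof}
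Let $m$ be the mean of $\xi_{\theta_3}$. At $\theta_3$, there are more than $(em)^j$ vertices of depth less than $j$ with probability at most $Ce^{-j}$. Otherwise, by \eqref{eq:fe}, the sum in the definition of coldness is at most $(em/c_0)^j\,\bP(o\to\text{depth }Kj)$. By Lemma \ref{lem:decay} and Markov's inequality, $\P_{\theta_3}(o\text{ is hot})\le Ce^{-r_1}$ once $K$ is large.

Apply Lemma \ref{lem:tg} with $X=\one\{o\text{ is hot}\}$ and $N^*=H$, where $n(y,T)$ is the indicator that $[o,y]\setminus\{o\}$ is hot. Then $XN=H$. For some $\theta\in[\theta_2,\theta_3]$ we have
\[
\E_\theta X+2\partial_\theta\E_\theta X\le Ce^{-r_1}\le(2\Delta+2)^{-1}.
\]
It follows that $\E_\theta H\le1$, and so $\E_{\theta_2}H\le1$. Also $\E_{\theta_2}B\le C$ by Lemma \ref{lem:decay}.

Now let $N=N^*$ be either $B$ or $H$, and put $m_k(\theta)=\E_\theta N^k$. Lemma \ref{lem:tg} gives $m_{k+1}\le C\Delta(m_k+2m_k')$ on $[\theta_1,\theta_2]$. Integrating over an interval of length $\varepsilon$, and using monotonicity, we get $m_{k+1}(\theta)\le C\Delta\varepsilon^{-1}m_k(\theta+\varepsilon)$. Iteration with $\varepsilon=(\theta_2-\theta_1)/k$ yields $m_k(\theta_1)\le(C\Delta k)^k$. Markov's inequality finishes the proof.
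\end{proof}

\section{Removing distant excursions}\label{sec:exc}

In this section $(\kappa,\kappa')$ is either $(\lambda,\lambda')$ or $(\lambda',\lambda'')$. Let $U$ be a finite rooted tree and let $\Sigma$ be a subtree containing its root. Let $\widehat U$ consist of $\Sigma$ and its descendants in $U$ within $r+1$ generations. An infection path is \emph{far} if it visits $U\setminus\widehat U$. For a boundary vertex $w$ of $\Sigma$, define
\[
k_w(t)=\bP^{U_w}_\kappa\big(\text{a far path joins }(w,0)\text{ to }(w,t)\big),\qquad Q_w=\int_0^\infty t\,k_w(t)\,dt .
\]

\begin{lemma}\label{lem:tv}
If $\kappa^2\sum_wQ_w\le1-\kappa/\kappa'$, then $\bP^U_\kappa(x\to z)\le\bP^{\widehat U}_{\kappa'}(x\to z)$ for all $x,z\in\Sigma$.
\end{lemma}

\begin{proof}
Remove the recovery marks at $z$, which changes neither probability. For $A\subset\widehat U$, put
\[
g(A)=\bP^{\widehat U}_{\kappa'}(y\to z\text{ for some }y\in A),\qquad D_u(A)=g(A\cup\{u\})-g(A),
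\]
and $\rho(A)=\sum_{y\in A\setminus\{z\}}\big(g(A)-g(A\setminus\{y\})\big)$. The function $g$ is increasing, and $D_u$ is decreasing because $g$ is the probability of a union. Since $g$ is harmonic at rate $\kappa'$, its drift at rate $\kappa$ on $\widehat U$ is $-(1-\kappa/\kappa')\rho$.

Let $X_t$ be the rate $\kappa$ process on $U$ started from $x$. Let $Y_t\subset X_t$ consist of the vertices reached by a path that has stayed in $\widehat U$ since its last visit to $\Sigma$. Then $Y_t$ and $X_t$ agree on $\Sigma$. The process $Y_t$ is the contact process on $\widehat U$ with one extra transition: a boundary vertex $w\in X_t\setminus Y_t$ infects its parent $u$ at rate $\kappa$. Therefore
\begin{equation}\label{eq:drift}
\bE g(Y_t)=g(\{x\})-\Big(1-\frac\kappa{\kappa'}\Big)\int_0^t\bE\rho(Y_s)\,ds+\kappa\sum_w\int_0^t\bE\big[\one\{w\in X_s\setminus Y_s\}D_u(Y_s)\big]ds .
\end{equation}

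If $w\in X_s\setminus Y_s$, there is an arrow from $u$ to $w$ at some time $s'<s$ with $u\in Y_{s'}$, followed by a far path in $U_w$ to $(w,s)$. Apply the Mecke formula to this arrow, and note that omitting the arrow can only increase $D_u(Y_s)$. Given the past at time $s'$, the far connection is an increasing event and $D_u(Y_s)$ is a decreasing function. The Harris inequality gives
\[
\bE\big[\one\{w\in X_s\setminus Y_s\}D_u(Y_s)\big]\le\kappa\int_0^sk_w(s-s')\,\bE\big[\one\{u\in Y_{s'}\}D_u(Y_s)\big]ds' .
\]

When $u\in Y_{s'}$ we have $D_u(Y_{s'})=0$. Infections do not increase $D_u$, and a recovery increases $D_u$ by at most the amount by which it decreases $g$. So the last expectation is at most $\int_{s'}^s\bE\rho(Y_\sigma)\,d\sigma$. By Fubini's theorem, the last term of \eqref{eq:drift} is at most $\kappa^2\sum_wQ_w\int_0^t\bE\rho(Y_\sigma)\,d\sigma$. Thus $\bP(z\in X_t)\le\bE g(Y_t)\le g(\{x\})$. Let $t\to\infty$.
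\end{proof}

To bound $Q_w$, we introduce the weighted sum
\[
W_\kappa(U_w)=\sum_{y\in U_w,\ |[w,y]|\ge r_1}e^{a|[w,y]|}\,\bP^{U_w}_\kappa(y\to w).
\]

\begin{lemma}\label{lem:Q}
Let $K'$ be a large enough constant. If $w$ is cold and $W_\kappa(U_w)\le1$, then $Q_w\le e^{-r_1}$.
\end{lemma}

\begin{proof}
Work in $U_w$, with depths measured from $w$. We may assume that there is a vertex at depth $r+1$, as otherwise $Q_w=0$. Let $L$ be the expected total time for which $w$ is infected, starting from the all-infected state. Put $t_0=2Kr_1\lceil2c_0^{-2Kr_1}\rceil$. Split the initial infections according to whether their depth is at least $r_1$. By the two hypotheses and \eqref{eq:window}, $w$ is infected after time $t_0$ with probability at most $e^{-ar_1}+e^{-r_1}+e^{-2}\le1/2$. The strong Markov property and monotonicity give $L\le t_0+L/2$, so $L\le2t_0$.

Let $G(y)$ be the expected time for which $w$ is infected from $(y,0)$, and let $G^*(y)$ be the same quantity for far paths. Write $Q_w=\int_0^\infty\!\int_0^\infty k_w(s+t)\,ds\,dt$, and split a path at time $s$. One of its two parts is far, so time reversal gives $Q_w\le2\sum_yG(y)G^*(y)$. We have $G(y)\le L$ and, by the strong Markov property, $G^*(y)\le L\,\bP(y\to w\text{ by a far path})$. These last probabilities sum to at most $e^{-ar_2}$ over $|y|\ge r_2$, and to at most $e^{-r_2}$ over $|y|<r_2$. Hence $Q_w\le16t_0^2e^{-ar_2}$. Since $t_0\le e^{Cr_1}$, with $C$ independent of $K'$, the claim follows.
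\end{proof}

Since $e^{-r_1}\le h^{-60}$, the two lemmas combine as follows.

\begin{proposition}\label{prop:trunc}
Suppose that $\Sigma$ has at most $h^{21}$ boundary vertices in $U$, and that each of them is cold and satisfies $W_\kappa(U_w)\le1$. Then $\bP^U_\kappa(x\to z)\le\bP^{\widehat U}_{\kappa'}(x\to z)$ for all $x,z\in\Sigma$.
\end{proposition}

By monotonicity, it suffices that the boundary vertices be cold in some tree containing $U$.

\section{Short survival in random graphs}\label{sec:short}

\subsection{A structural lemma}
Let $\T$ be the universal cover cut at depth $h$. Hotness now refers to $\T$. For $S\subset\T$, define three enlargements:
\begin{itemize}
\item $\cl(S)$ is $S$ together with the hot clusters of all children of vertices of $S$;
\item $S^{(1)}$ is $\cl(S)$ together with its descendants within $r+1$ generations;
\item $S^{(2)}=(S^{(1)})^{(1)}$.
\end{itemize}
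These operations are monotone in $S$, and every boundary vertex of $\cl(S)$ is cold. Put $k_0=h^2$ and $k_1=6h^{11}$.

\begin{definition}[Diagrams]
A \emph{diagram} $\mathbf d=(v;\gamma_1,\dots,\gamma_k)$ consists of a vertex $v$ and $k\le k_1$ pairwise disjoint paths $\gamma_i=[w_i,y_i]$, each with $|\gamma_i|\ge r_1$. We require the parent of $w_i$ to lie in $\cl([o,v]\cup\gamma_1\cup\dots\cup\gamma_{i-1})$. Writing $S=[o,v]\cup\bigcup_i\gamma_i$, the \emph{weight} of $\mathbf d$ is
\[
\Omega(\mathbf d)=\bP^{S^{(1)}}_{\lambda''}(o\to v)\prod_{i=1}^k4e^{a|\gamma_i|}\,\bP_{\lambda''}^{S^{(1)}\cap\T_{w_i}}(y_i\to w_i).
\]
The diagram is \emph{sound} if $\pi$ is injective on $S^{(1)}$, or if $v=o$ and $k=0$.
\end{definition}

Let $\Theta_1,\Theta_2,\Theta_3$ be the total weights of the sound diagrams for which, respectively,
\[
|v|=h,\qquad k\ge k_0,\qquad \pi\text{ is not injective on }S^{(2)}.
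\]

Give each vertex of $G$ of positive degree a slot number, drawn independently from the conditional law of $N$ given $\iota N+\Bin(N,\theta_0)=\deg-1$. Lemma \ref{lem:explore} remains true when slot numbers are included in the outcome. To \emph{explore the hot cluster} of $v$, reveal $[o,v]$ and then test vertices for hotness in breadth-first order, starting at $v$ and continuing only below hot vertices. Each test reveals $r$ generations. Let $\mathcal A$ be the event that
\begin{enumerate}
\item[(A1)] $\deg o\le\Delta$, and every other vertex within distance $h$ of $o$ has at most $h^2$ slots;
\item[(A2)] for no $v\ne o$ does the exploration of the hot cluster of $v$ find more than $h^4$ hot vertices before a collision.
\end{enumerate}

The following lemma is deterministic. Its proof is given in Section \ref{sec:str}.

\begin{lemma}\label{lem:str}
On $\mathcal A$, the probability $p_h(o)=\bP^\T_\lambda(o\to\textup{depth }h)$ satisfies
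\[
p_h(o)\le c_0^{-1}(\Theta_1+\Theta_3)+3c_0^{-h}\Theta_2 .
\]
\end{lemma}

\subsection{The expected weight of diagrams}
Let $\cT^\mu_\theta$ be defined like $\cT_\theta$, except that the root has $D\wedge\Delta$ children. Diagrams and their weights make sense in this tree too.

\begin{lemma}\label{lem:diag}
On $\cT^\mu_{\theta_0}$, for all $k\le k_1$ and $j\ge0$,
\[
\E\sum_{\mathbf d\textup{ with $k$ paths}}\Omega(\mathbf d)\,\one\{S^{(2)}\textup{ reaches depth }j\}\le2^{-k}e^{C\log^2h-cj}.
\]
\end{lemma}

\begin{proof}
Bound the indicator by the number of $z\in S^{(2)}$ at depth $j$. Bound the probabilities in $\Omega$ by those in the whole tree and in the whole subtrees at the $w_i$. The resulting summand is increasing in the tree. The subtree spanned by $S$ and $z$ has at least $\frac12(j-1+\sum_i|\gamma_i|)$ edges not incident to the root. Apply Lemma \ref{lem:sprinkle}(1), whose proof works slot by slot, below the root. We may then pass to $\cT^\mu_{\theta_1}$ and gain the factor $e^{-2a(j-1)}\prod_ie^{-2a|\gamma_i|}$.

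In that tree, let $V=\sum_v\bP(o\to v)$. Let $Y$ be the maximum of $1$ and of the values of $B$ and $H$ in all subtrees at non-root vertices. There are at most $h^{18}Y$ choices for each $w_i$. The sum over $y_i$ then contributes at most $4e^{-ar_1}Y$. There are at most $\Delta^{2r+4}h^{18}Y^2$ choices for $z$. The whole sum is therefore at most
\[
e^{C\log^2h-2aj}\,(4h^{18}e^{-ar_1})^k\,VY^{2k+2}.
\]
Lemma \ref{lem:decay} gives $\E V\le C$. Also $V\le\Delta^{h+1}$, and $\P(Y\ge x)\le C\Delta^{h+1}e^{-cx/\Delta}$ by Proposition \ref{prop:tails}. Splitting at $Y=h^{16}$, we get $\E[VY^q]\le Ch^{16q}$ for all $q\le h^{12}$. Finally, $4h^{50}e^{-ar_1}\le1/2$ by the choice of $r_1$.
\end{proof}

\begin{proposition}\label{prop:two}
For $h$ large and $1\le R\le h\le\log^2n$,
\begin{align}
\E[p_h(o);\,\mathcal D\setminus\mathcal C_R]&\le e^{-ch}+n^{-1}e^{C\log^2h-cR},\label{eq:far}\\
\E[p_h(o);\,\mathcal D\cap\mathcal C_R]&\le n^{-1}\big(e^{C\log^2h}+e^{CR-ch}\big).\label{eq:near}
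\end{align}
\end{proposition}

\begin{proof}
All expectations are restricted to $\mathcal D$. If (A1) fails, take a shortest path to a nearest offending vertex. Summing over its address and using Lemma \ref{lem:explore}(1), we bound the probability by $C^he^{-ch^2}$. If (A1) holds and (A2) fails, sum over the address of $v$. Lemma \ref{lem:explore}(1) and Proposition \ref{prop:tails} give the bound $C^he^{-ch^4/\Delta}$.

Next, fix the addresses in a diagram. Explore $S^{(1)}$ and then $S^{(2)}$, one hot cluster at a time, stopping at the first collision. On $\mathcal A$, this reveals at most $N_h=e^{C\log^2h}=n^{o(1)}$ half-edges. For a sound diagram, the weight is determined before any collision, and so is the validity of the conditions defining a diagram. By Lemma \ref{lem:explore}(1), the outcome has at most $C$ times its probability in $\cT^\mu_{\theta_0}$. Lemma \ref{lem:diag} thus gives
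\[
\E[\Theta_1;\mathcal A]\le e^{-ch},\qquad c_0^{-h}\,\E[\Theta_2;\mathcal A]\le e^{-ch}.
\]

A diagram counted in $\Theta_3$ also has a collision in one of at most $N_h$ steps. By Lemma \ref{lem:explore}(2), this contributes a further factor $CN_h^2/n$, so $\E[\Theta_3;\mathcal A]\le e^{C\log^2h}/n$. Outside $\mathcal C_R$, the part of $S^{(2)}$ explored before that collision must reach depth $R$. Lemma \ref{lem:diag} with $j=R$ then gives an extra factor $e^{-cR}$. Together with Lemma \ref{lem:str}, this proves \eqref{eq:far}.

For \eqref{eq:near}, keep the bound $e^{C\log^2h}/n$ for $\Theta_3$. Each of the other four terms was estimated by summing over collision-free outcomes. By Lemma \ref{lem:explore}(2), also requiring $\mathcal C_R$ multiplies each summand by at most $N^2C^R/n$, where $N$ counts its free half-edges. We have $N\le N_h$, except in the term for (A1). There $N$ is at most $h\Delta$ plus the degree of the offending vertex, and the exponential tail absorbs the factor $N^2$. Each of these terms is therefore at most $e^{CR-ch}/n$.
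\end{proof}

\subsection{Proof of the polynomial bounds}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R=\lceil(\log\log n)^3\rceil$. Outside $\mathcal C_R$, use \eqref{eq:far} with $h=\lceil C_1\log n\rceil$. For large $C_1$, its right side is at most $2/n$. On $\mathcal C_R$, use \eqref{eq:near} with $h=R^2$. Its right side is then $(\log n)^{o(1)}/n$.

Let $u(o)$ be the probability that the process on $G$ started from $o$ is alive at time $t=n^{C_2}$. If the component of $o$ contains a cycle, its cover is infinite. For large $C_2$, comparison with the cover and \eqref{eq:window} give $u(o)\le p_h(o)+n^{-2}$ for both choices of $h$. By Markov's inequality, the sum of $u(o)$ over these vertices is \whp\ at most $(\log n)^{1/2}$.

The remaining components are trees, and \whp\ each has $O(\log n)$ vertices. On such a component all infections die within one time unit with probability at least $n^{-C}$. So $u(o)\le n^{-2}$ there if $C_2$ is large. Lemma \ref{lem:kill} now gives $\tau_n\le n^{C_2+2}$ \whp.
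\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ER} and Corollary \ref{cor:thin}]
Choose $d'>d$ with $\lambda<\lambda_1(\Pois(d'))$. Apply Theorem \ref{thm:main} with $\iota=0$, $\nu=\Pois(d')$ and $\theta_0=d/d'$, and transfer the result to $\mathcal G_{n,d/n}$ as in Section \ref{sec:pre}. For the corollary, take $\iota=0$ and $\nu=\mu'$, so that $(\mu_p)'=\xi_p$. The functions $d\mapsto\lambda_1(\Pois(d))$ and $p\mapsto\lambda_1(\xi_p)$ are monotone, so they have at most countably many discontinuities. At a continuity point we obtain the first half of Conjecture \ref{conj}. The second half is \cite[Theorem 5]{nns}.
\end{proof}

\section{Proof of the structural lemma}\label{sec:str}

Assume $\mathcal A$. We may also assume that $\Theta_2\le c_0^h/2$, since otherwise Lemma \ref{lem:str} is trivial.

Let $S$ be a set such that $\cl(S)$ is a subtree containing $o$ and $\pi$ is injective on $S^{(2)}$. By (A2), the hot clusters attached to $S^{(1)}$ have at most $h^4$ vertices. So for a downward path $\gamma\subset S^{(1)}$, the set $\cl(\gamma)$ has at most $3h^7$ vertices and $6h^9$ boundary vertices. The closure of at most $k_1+1$ such paths has at most $h^{21}$ boundary vertices. This verifies the counting hypothesis in every use of Proposition \ref{prop:trunc} below.

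\medskip
\textit{Step 1. Expanding a transmission probability.} A \emph{scheme at $w$} is a sequence $\sigma=(\gamma_1,\dots,\gamma_k)$ of paths $\gamma_i=[w_i,y_i]$ with $|\gamma_i|\ge r_1$. We require that $w_1=w$, and that each later $w_i$ be a boundary vertex of $\cl(\gamma_1\cup\dots\cup\gamma_{i-1})$. In particular the paths are disjoint. Identifying $\sigma$ with their union, put
\[
\omega(\sigma)=\prod_{i=1}^ke^{a|\gamma_i|}\,\bP_{\lambda''}^{\sigma^{(1)}\cap\T_{w_i}}(y_i\to w_i).
\]

\begin{lemma}\label{lem:closure}
Let $S$ be as above, let $U=S^{(1)}\cap\T_w$, and let $y\in U$ satisfy $|[w,y]|\ge r_1$. Then
\[
e^{a|[w,y]|}\,\bP^U_{\lambda'}(y\to w)\le2\sum_\sigma\omega(\sigma),
\]
where the sum is over schemes contained in $U$ that have first path $[w,y]$ and at most $k_0$ paths.
\end{lemma}

\begin{proof}
For each $x\in U$ with $W_{\lambda'}(U_x)>1$, independently pick a path $[x,y_x]$ with probability proportional to its term in $W_{\lambda'}(U_x)$. This probability is at most the term itself.

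We now select paths, starting with $[w,y]$. Suppose that $\gamma$ is selected and that $x\in U$ is a boundary vertex of $\cl(\gamma)$ with $W_{\lambda'}(U_x)>1$. Then we also select $[x,y_x]$, and call it a successor of $\gamma$. Listed in order of generation, the selected paths form a random scheme $\sigma$.

The \emph{family} of a selected path consists of that path, its successors, their successors, and so on. Suppose that the family $\sigma'$ of $[x,y']$ has at most $k_1+1$ members. Every boundary vertex in $U$ of $\cl(\sigma')$ is cold and has $W_{\lambda'}\le1$. Proposition \ref{prop:trunc}, applied to $\cl(\sigma')\cap U_x$, gives
\begin{equation}\label{eq:family}
\bP^{U_x}_{\lambda'}(y'\to x)\le\bP_{\lambda''}^{(\sigma')^{(1)}\cap\T_x}(y'\to x).
\end{equation}

If $\sigma$ has more than $k_0$ paths, take a minimal family with more than $k_0$ members. By minimality it has at most $1+6h^9k_0=k_1+1$ members. Let $v$ be the lower endpoint of its first path. The other members, together with $v$, form a diagram $\mathbf d$ with $k_0\le k\le k_1$. This diagram lies in $S^{(1)}$, so it is sound. By \eqref{eq:family} and \eqref{eq:fe}, the probability that its paths were picked is at most $c_0^{-h}\Omega(\mathbf d)$. Hence $\sigma$ has more than $k_0$ paths with probability at most $c_0^{-h}\Theta_2\le1/2$.

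For each outcome $\sigma$ with at most $k_0$ paths, \eqref{eq:family} shows that its probability times $e^{a|[w,y]|}\bP^U_{\lambda'}(y\to w)$ is at most $\omega(\sigma)$. Sum over these outcomes.
\end{proof}

\textit{Step 2. Pruning.} For a boundary vertex $w$ of $\cl(S)$, let $\Phi(S,w)$ be the sum of $\omega(\sigma)$ over the schemes at $w$ that have at most $k_0$ paths and for which $\pi$ is injective on $(S\cup\sigma)^{(1)}$. For fixed $w$, enlarging $S$ can only decrease $\Phi(S,w)$.

We build a random subtree $T^*\subset\T$ from the root downwards. Each retained vertex $v$ receives a state $S(v)$, which consists of $[o,v]$ and a list of sampled paths. To process $v$, whose parent $u$ has been retained, start from $S=S(u)\cup\{v\}$. For the root, start from $S=\{o\}$. Then repeat the following.
\begin{enumerate}
\item If $|v|=h$, or the list has at least $k_0$ paths, or $\pi$ is not injective on $S^{(2)}$, then \emph{discard} $v$ and stop.
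\item Otherwise, if $\Phi(S,w)\le1/2$ at all boundary vertices of $\cl(S)$, then \emph{retain} $v$, set $S(v)=S$, and stop.
\item Otherwise, take the first $w$, in a fixed order, with $\Phi(S,w)>1/2$. Sample a scheme from this sum with probability $\omega(\sigma)/\Phi(S,w)\le2\omega(\sigma)$, and append its paths to the list.
\end{enumerate}
Let $T^*$ be the set of retained vertices.

When $v$ is discarded, its state is a diagram with fewer than $2k_0$ paths. This diagram is sound. If a scheme was sampled while processing $v$, this follows from the definition of $\Phi$. If none was sampled and $v\ne o$, it follows from $S^{(1)}\subset S(u)^{(2)}$. The remaining case is sound by definition. By (1), the diagram is counted in $\Theta_1+\Theta_2+\Theta_3$.

A list of $k$ paths can be divided into consecutive schemes in at most $2^k$ ways. Therefore, for any diagram $(v;\gamma_1,\dots,\gamma_k)$,
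\begin{equation}\label{eq:history}
\operatorname{Prob}(v\text{ is discarded with this diagram})\le\prod_{i=1}^k4e^{a|\gamma_i|}\,\bP_{\lambda''}^{S^{(1)}\cap\T_{w_i}}(y_i\to w_i).
\end{equation}

\medskip
\textit{Step 3. Branches of the pruned tree.} Call $w\in T^*$ \emph{closed} if it is a boundary vertex of $\cl(S(u))$ for some ancestor $u$ of $w$.

We first check that, for any $y\in T^*$, every boundary vertex $w\in T^*$ of $\cl(S(y))$ is closed. Let $u$ be the last common ancestor of $w$ and $y$. Let $w^*$ be the first vertex of $[o,w]$ outside $\cl(S(u))$. Then $w^*$ is not an ancestor of $y$, and $\Phi(S,w^*)\le1/2$ for all later states $S\supset S(u)$. So no scheme is sampled at $w^*$ on the way from $u$ to $y$. Thus $w^*$ stays on the boundary, which forces $w^*=w$.

We claim that every closed vertex $w$ satisfies
\begin{equation}\label{eq:closed}
W_\lambda(T^*_w)\le1 .
\end{equation}
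We argue by induction, starting from the greatest depth. Let $u$ be as in the definition of closed, and let $y\in T^*_w$ with $|[w,y]|\ge r_1$. The boundary vertices of $\cl(S(y))\cap T^*_w$ in $T^*_w$ are cold, closed, and deeper than $w$. By the induction hypothesis and Proposition \ref{prop:trunc},
\[
\bP^{T^*_w}_\lambda(y\to w)\le\bP^U_{\lambda'}(y\to w),\qquad U=S(y)^{(1)}\cap\T_w .
\]
Apply Lemma \ref{lem:closure} to the right side. Each resulting scheme satisfies $S(u)\cup\sigma\subset S(y)^{(1)}$, so $\pi$ is injective on $(S(u)\cup\sigma)^{(1)}$. It is therefore counted in $\Phi(S(u),w)$. Different $y$ give different schemes. Summing over $y$, we get $W_\lambda(T_w^*)\le2\Phi(S(u),w)\le1$, which is \eqref{eq:closed}.

\medskip
\textit{Step 4. Conclusion.} No vertex at depth $h$ is retained. So, unless $o$ is discarded, an infection path to depth $h$ first reaches the parent $u$ of some discarded vertex $v$ while staying in $T^*$. Let $S$ be the state in which $v$ is discarded. By \eqref{eq:closed}, Proposition \ref{prop:trunc} applies to $\cl(S(u))\cap T^*$. With \eqref{eq:fe}, it gives
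\[
\bP^{T^*}_\lambda(o\to u)\le\bP^{S(u)^{(1)}}_{\lambda'}(o\to u)\le c_0^{-1}\,\bP_{\lambda''}^{S^{(1)}}(o\to v).
\]
Sum over discarded vertices, counting $1$ if $o$ is discarded, and average over the sampling using \eqref{eq:history}. We obtain $p_h(o)\le c_0^{-1}(\Theta_1+\Theta_2+\Theta_3)$, which proves Lemma \ref{lem:str}.\qed

\section{The whole subcritical phase: Proof of Theorem \ref{thm:all}}\label{sec:all}

Here we only assume \eqref{eq:mu} and $\lambda<\lambda_1(\mu')$. If $\mu'$ is degenerate, the graph is regular apart from isolated vertices, and the result follows from \cite{mv,ls}. So suppose that it is not, and let $m>1$ be its mean. Let $\mathcal K$ be the set of vertices ever infected from the root. In this section $\P$ and $\E$ include the randomness of the process.

\begin{lemma}\label{lem:range}
On $\cT^\mu$ we have $\P(|\mathcal K|\ge k)\le k^{-1+o(1)}$.
\end{lemma}

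\begin{proof}
We first show that $\E|\mathcal K|<\infty$ on the Galton-Watson tree with offspring law $\mu'$. Fix $\varepsilon>0$ with $\lambda+\varepsilon<\lambda_1(\mu')$ and $me^{-\varepsilon}>1$. Let $\mathcal K_k$ consist of the first $k$ vertices infected, or all of them if there are fewer. Call such a vertex \emph{durable} if it has no recovery mark for time $\varepsilon$ after its first infection. Its durability and its number of children are independent of each other and of the history up to that infection. The expected number of boundary vertices of $\mathcal K_k$ with a durable parent is therefore at least $(me^{-\varepsilon}-1)\E|\mathcal K_k|$.

Now add independent arrows at rate $\varepsilon$. Each of these boundary vertices receives one during the initial infectious period of its parent with probability at least $1-e^{-\varepsilon^2}$. Their subtrees are unexplored, so we obtain a branching process inside the contact process with rate $\lambda+\varepsilon$. Its mean is at most $1$. Hence $\E|\mathcal K_k|\le C$ uniformly in $k$.

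To change the law of the root, define low vertices for $\mu'$ as in Lemma \ref{lem:decay}. Except with probability $e^{-c2^j}$, the root of $\cT^\mu$ either is isolated or has a low descendant $w$ at a depth $i\in[1,j]$. Starting the process at $w$ instead of $o$ costs at most a factor $c_0^{-j}$. Reading the spine backwards gives
\[
\E_{\cT^\mu}\sum_{|w|=i,\ w\text{ low}}\bP(w\text{ infects at least $k$ vertices})\le C\,\E\big[Z_i\one\{|\mathcal K|\ge k\}\big].
\]
The right side refers to the tree with offspring law $\mu'$ throughout, and $Z_i$ is the size of generation $i$. By H\"older's inequality it is at most $C_qm^ik^{-1+1/q}$ for every $q>1$. Take $j=\lceil2\log_2\log k\rceil$, and let $q$ be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Run the process on $G$ from $o$, revealing the partner of a half-edge when the infection first uses it. Stop at the first collision, or after $J=\lfloor n^{1/2}/\log^3n\rfloor$ steps. By Lemmas \ref{lem:explore} and \ref{lem:range}, the probability of stopping, together with $\mathcal D$, is at most
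\[
J^{-1+o(1)}+\sum_{j\le J}C\,\P_{\cT^\mu}(|\mathcal K|\ge j)\,\frac{j\log^2n}{n}\le n^{-1/2+o(1)}.
\]
While at most $J$ vertices are infected, the process dies in the next time unit with probability at least $e^{-CJ\log^2n}\ge e^{-\sqrt n}$. So the probability of surviving to time $t=e^{2\sqrt n}$ without stopping is at most $n^{-2}$. By Markov's inequality, the hypothesis of Lemma \ref{lem:kill} holds \whp\ with $U=n^{1/2+o(1)}$, and the theorem follows.
\end{proof}

\end{document}
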